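\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{^{\top}}
\newcommand{\Rot}{\mathcal{R}}

\title{A Linear Proof of Almost Global Stability for a
Vision-Aided Inertial Navigation Observer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the stability theorem of Wang, Berkane and
Tayebi for their navigation observer on $SO(3)\times\mathbb{R}^{15}$. We show
that the attitude error, written as a quaternion whose norm is left free,
obeys a linear differential equation on $\mathbb{R}^4$. The equation is exact
and global, and its matrix tends exponentially to a constant diagonal matrix.
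Convergence of all solutions, local exponential stability and almost global
asymptotic stability then follow by variation of constants. No Lyapunov
function on $SO(3)$, invariant manifold or cascade theorem is needed. The
proof also identifies the initial conditions from which the observer fails.
\end{abstract}

\section{Introduction}
A vehicle carrying a gyroscope, an accelerometer and a camera can recover its
attitude, position and velocity from the bearings of known landmarks. Wang,
Berkane and Tayebi \cite{WBT} designed a nonlinear observer for this task. Its
error dynamics form a cascade, in which a linear time-varying (LTV)
translational error $\tilde x\in\mathbb{R}^{15}$ drives an attitude error
$\tilde R\in SO(3)$. Their main result \cite[Theorem 1]{WBT} states that, under
uniform observability, all solutions approach the set of equilibria and the
undesired equilibria are unstable, while the desired one enjoys local
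exponential stability and almost global asymptotic
stability\footnote{That is, it is Lyapunov stable, and the initial conditions
that it does not attract form a set of measure zero.} (AGAS). We prove all of
these statements by elementary linear analysis.

\subsection{Motivation and Prior Literature}
The proof in \cite{WBT} extends the analysis of the complementary filter
\cite{MHP}. It imports several identities and bounds for a trace potential on
$SO(3)$, builds a composite Lyapunov function, and applies Barbalat's lemma. A
second Lyapunov estimate gives exponential stability. Finally, it linearizes at
the undesired equilibria and invokes the stable manifold theorem. This last
step is carried out on the slice $\tilde x=0$, which has measure zero, so a
further argument is needed to reach the whole cascade.

Later work on such cascades supplies that argument through almost global
input-to-state stability (ISS) \cite{Angeli}; see \cite[Proposition 1]{WT} on
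$SO(3)$ and \cite{BTFB} on the sphere. The ISS property in \cite{WT} rests on
the analysis of the unforced filter together with the robustness theorem of
Angeli and Praly \cite{AP}. For time-invariant cascades, another route uses
chain recurrence and stable manifolds \cite{WKK}.

The work closest to ours is that of Berkane and Tayebi \cite[Theorem 1]{BT}.
They showed that the Rodrigues vector of the \emph{unforced} filter error
satisfies a linear equation; see \cite{MH} for exact solutions of related
feedback systems. The Rodrigues vector is undefined at rotations of angle
$\pi$, which the forced error can cross, and the forcing makes its equation
nonlinear. Both obstacles disappear in homogeneous coordinates, that is, for
quaternions of arbitrary norm.

Two classical facts suggest these coordinates. A trace potential is a quadratic
form in the quaternion, as in Davenport's $q$-method \cite{MM}, and the
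gradient flow of a Rayleigh quotient is a normalized linear flow
\cite[Ch.~1]{HM}. Our treatment of the linear equation is an easy case of
Levinson's asymptotic integration \cite[Ch.~3]{CL}, which we prove directly.
The idea of fixing the initial linear error and concluding by Fubini's theorem
is also known. Bouazza, Berkane and Hamel \cite{BBH} use it for a cascade on
$\mathbb{R}^6\times\mathbb{S}^2$, where each slice contains at most one
exceptional point.

\subsection{Contributions and Organization of the Paper}
The contributions are the following.
\begin{itemize}
\item[1)] We show that the \emph{forced} attitude error is the image of a
linear system whose coefficients do not depend on the initial attitude error.
\item[2)] We deduce \cite[Theorem 1]{WBT} in full by integrating four scalar
equations. In particular, AGAS reduces to the fact that the decaying solutions
of this linear system form a proper subspace. The only result quoted beyond
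textbook material is the classical bound on the Riccati equation, which
\cite{WBT} also quotes and which does not involve the attitude error.
\item[3)] The same argument shows that every solution converges exponentially,
describes the exceptional set exactly, and removes the requirement that the
weights $\rho_i$ be distinct.
\end{itemize}

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:problem}
recalls the observer. Section~\ref{sec:main} states the linear representation
and the stability theorem, which are proved in the Appendix.

\section{Preliminary Material}\label{sec:prelim}
\subsection{Notations and Definitions}
We write $\|\cdot\|$ for the Euclidean norm and the induced operator norm, and
$e_1,e_2,e_3$ for the standard basis of $\mathbb{R}^3$. The matrix $u^\times$
is defined by $u^\times y=u\times y$. The unit eigenvectors of a matrix $M$ form
the set $\mathcal{E}(M)$. The rotation of angle $\theta$ about
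$u\in\mathbb{S}^2$ is $\Rot_\alpha(\theta,u)$. The distance of $R\in SO(3)$ to
the identity is measured by $|R|_I:=\frac12\sqrt{\tr(I_3-R)}$, so that
$|\Rot_\alpha(\theta,u)|_I=|\sin(\theta/2)|$. The space
$SO(3)\times\mathbb{R}^{15}$ carries the product of the Haar and Lebesgue
measures. The symbol $O(\cdot)$ refers to $t\to\infty$.

Let $A(t)\in\mathbb{R}^{n\times n}$ and $C(t)\in\mathbb{R}^{m\times n}$ be
continuous and bounded for $t\ge0$, and let $\Phi$ be the transition matrix
of $A$.

\begin{definition}
We call $(A,C)$ uniformly observable when, for some $\delta,\mu>0$ and all
$t\ge0$,
\[
\frac1\delta\int_t^{t+\delta}\Phi\T(s,t)C\T(s)C(s)\Phi(s,t)\,ds\ge\mu I_n .
\]
\end{definition}

We use the following classical result \cite{Bucy67,Bucy72}. Suppose that
$(A,C)$ is uniformly observable and that $Q(t)$, $V(t)$ are symmetric,
continuous, bounded and uniformly positive definite. Then the solution of
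\begin{equation}\label{eq:cre}
\dot P=AP+PA\T-PC\T QCP+V
\end{equation}
with $P(0)=P(0)\T>0$ exists for all $t\ge0$, and there are constants
$p_m,p_M>0$ such that
\begin{equation}\label{eq:Pbound}
p_mI_n\le P(t)\le p_MI_n,\qquad t\ge0 .
\end{equation}

\subsection{Quaternions}
We identify the quaternion algebra $\mathbb{H}=\mathbb{R}\oplus\mathbb{R}^3$ with
$\mathbb{R}^4$ through the basis $1,e_1,e_2,e_3$. A quaternion $z$ has
coordinates $z_0,\dots,z_3$, scalar part $z_0$ and vector part $z_v$. The norm
is multiplicative, and vectors multiply according to
\begin{equation}\label{eq:product}
uy=-u\T y+u\times y,\qquad u,y\in\mathbb{R}^3 .
\end{equation}
The formula $\Rot(z)y:=zyz^{-1}$ defines a smooth homomorphism $\Rot$ from
$\mathbb{H}\setminus\{0\}$ onto $SO(3)$. It ignores nonzero real factors and
sends $\cos\frac\theta2+u\sin\frac\theta2$ to $\Rot_\alpha(\theta,u)$. In
particular,
\begin{equation}\label{eq:dist}
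|\Rot(z)|_I=\|z_v\|/\|z\| ,
\end{equation}
and $\Rot(z)$ has angle $\pi$ exactly when $z_0=0$.

Along a curve $z(t)\neq0$, set $\xi:=z^{-1}\dot z$. The derivative of $zyz^{-1}$
is $z(\xi y-y\xi)z^{-1}$, and $\xi y-y\xi=2\xi_v\times y$ by
\eqref{eq:product}. Hence
\begin{equation}\label{eq:kin}
\tfrac{d}{dt}\Rot(z)=\Rot(z)\big(2(z^{-1}\dot z)_v\big)^\times .
\end{equation}

\section{Problem Formulation}\label{sec:problem}
\subsection{Kinematic Model and Observer}
The attitude $R$, position $p$ and velocity $v$ of the vehicle obey
\[
\dot R=R\omega^\times,\qquad \dot p=v,\qquad \dot v=g+Ra,
\]
where $g=[g_1,g_2,g_3]\T$ is gravity and $\omega$, $a$ are the gyroscope and
accelerometer readings.

\begin{assumption}\label{ass:imu}
The signals $\omega$ and $a$ are bounded continuous functions of time.
\end{assumption}

The observer of \cite{WBT} is
\begin{align*}
\dot{\hat R}&=\hat R(\omega+\hat R\T\sigma_R)^\times,\\
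\dot{\hat p}&=\hat v+\sigma_R^\times\hat p+\hat RK_p\sigma_y,\\
\dot{\hat v}&=\textstyle\sum_i g_i\hat e_i+\hat Ra+\sigma_R^\times\hat v
 +\hat RK_v\sigma_y,\\
\dot{\hat e}_i&=\sigma_R^\times\hat e_i+\hat RK_i\sigma_y,\qquad i=1,2,3,
\end{align*}
where $\sigma_R:=\frac{k_R}{2}\sum_i\rho_i\,\hat e_i\times e_i$ with
$k_R,\rho_i>0$, and $\sigma_y$ is computed from the camera data. All sums run
over $i=1,2,3$. We set $M:=\diag(\rho_1,\rho_2,\rho_3)$ and
$K:=[K_p\T,K_1\T,K_2\T,K_3\T,K_v\T]\T$.

\subsection{Error Dynamics}
The errors are $\tilde R:=R\hat R\T$ and
$\tilde x:=[\tilde p\T,\tilde e_1\T,\tilde e_2\T,\tilde e_3\T,\tilde v\T]\T$,
where $\tilde y:=R\T y-\hat R\T\hat y$ for $y=p,e_1,e_2,e_3,v$. As in
\cite[Theorem 1]{WBT}, the camera enters only through the hypothesis
$\sigma_y=C(t)\tilde x$. By the definition of $\tilde e_i$,
\[
\hat e_i=\tilde R\T b_i,\qquad b_i:=e_i-R(t)\tilde e_i .
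\]
The closed-loop system is therefore
\begin{subequations}\label{eq:cl}
\begin{align}
\dot{\tilde R}&=-\tilde R\Big(\frac{k_R}{2}\sum_i\rho_i\,
 (\tilde R\T b_i)\times e_i\Big)^{\!\times},\label{eq:clR}\\
\dot{\tilde x}&=(A(t)-KC(t))\tilde x,\label{eq:clx}
\end{align}
\end{subequations}
with
\[
A(t)=\begin{bmatrix}
-\omega^\times&0&0&0&I_3\\
0&-\omega^\times&0&0&0\\
0&0&-\omega^\times&0&0\\
0&0&0&-\omega^\times&0\\
0&g_1I_3&g_2I_3&g_3I_3&-\omega^\times
\end{bmatrix}.
\]

\begin{remark}
System \eqref{eq:cl} is the system of \cite[Theorem 1]{WBT}. There, the vector
$\sigma_R$ in \eqref{eq:clR} is split into the two terms
\begin{align*}
k_R\psi_a(M\tilde R)&=\tfrac{k_R}{2}\textstyle\sum_i\rho_i\,
 (\tilde R\T e_i)\times e_i,\\
\Gamma(t)\tilde x&=\tfrac{k_R}{2}\textstyle\sum_i\rho_i\,
 e_i\times(\hat R\tilde e_i).
\end{align*}
We keep them together because $\Gamma$ depends on $\tilde R$ through $\hat R$,
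whereas the $b_i$ depend only on $\tilde x$ and the true attitude.
\end{remark}

\subsection{Objectives}
For a given motion of the vehicle, we wish to find the limit of every solution
of \eqref{eq:cl}, the stability type of each equilibrium, and the set of
initial conditions attracted to $(I_3,0)$.

\section{Stability Analysis Using a Linear Representation}\label{sec:main}
\subsection{Linear Attitude Error Dynamics}
Define $D:=\diag(d_0,d_1,d_2,d_3)$ by
\[
d_0:=0,\qquad d_j:=\tfrac{k_R}{2}(\tr M-\rho_j)>0,\quad j=1,2,3 .
\]
Given a solution $\tilde x$ of \eqref{eq:clx}, define a linear map $\Delta(t)$
of $\mathbb{R}^4$ by the quaternion products
\[
\Delta(t)z:=\frac{k_R}{4}\sum_i\rho_i\,\big(R(t)\tilde e_i(t)\big)\,z\,e_i .
\]
It is continuous in $t$ and, since the norm is multiplicative,
\begin{equation}\label{eq:Delta}
\|\Delta(t)\|\le\tfrac{k_R}{4}\tr(M)\,\|\tilde x(t)\| .
\end{equation}

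\begin{lemma}\label{lem:lift}
Fix a solution $\tilde x$ of \eqref{eq:clx}. The solutions of \eqref{eq:clR} are
exactly the curves $\tilde R=\Rot(z)$, where $z$ is a nonzero solution of
\begin{equation}\label{eq:lin}
\dot z=-Dz+\Delta(t)z .
\end{equation}
\end{lemma}
\begin{proof}
The computation is in Appendix~\ref{app:lift}.
\end{proof}

\begin{remark}
For $\tilde x=0$, the coordinate $z_0$ is constant. Dividing \eqref{eq:lin} by
$z_0\ne0$ then recovers the linear equation of \cite{BT} for the Rodrigues
vector $z_v/z_0$.
\end{remark}

\subsection{Stability Analysis}
The undesired equilibria of \eqref{eq:cl} form the set
\[
\Psi_M:=\{(\Rot_\alpha(\pi,u),0):u\in\mathcal{E}(M)\}.
\]

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:imu}, let $C(t)$ be continuous and bounded, with
$(A,C)$ uniformly observable. Let $k_R,\rho_1,\rho_2,\rho_3>0$ and $K=PC\T Q$,
where $P$ solves \eqref{eq:cre} with $P(0)=P(0)\T>0$ and with $Q(t)$, $V(t)$
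symmetric, continuous, bounded and uniformly positive definite. Then
\eqref{eq:cl} has the following properties.
\begin{itemize}
\item[i)] Every solution converges exponentially to an equilibrium in
$\{(I_3,0)\}\cup\Psi_M$, with constants that may depend on the solution.
\item[ii)] The point $(I_3,0)$ is locally exponentially stable, uniformly in
the initial time.
\item[iii)] Every point of $\Psi_M$ is unstable, and $(I_3,0)$ is almost
globally asymptotically stable.
\item[iv)] For each $\tilde x(0)$ there is a rotation $R_*$ such that the
solution fails to converge to $(I_3,0)$ if and only if
\begin{equation}\label{eq:bad}
\tilde R(0)\in\{R_*\Rot_\alpha(\pi,u):u\in\mathbb{S}^2\}.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
The argument is in Appendix~\ref{app:main}.
\end{proof}

Items i)--iii) contain \cite[Theorem 1]{WBT}. That theorem also assumes
distinct $\rho_i$, in which case $\Psi_M$ consists of three points. Item iv)
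describes the effect of the translational error. The unforced filter fails
precisely on the rotations of angle $\pi$ \cite{BT}. A nonzero $\tilde x(0)$,
however large, only moves this surface rigidly within $SO(3)$.

\section{Conclusion}
We proved the stability theorem of \cite{WBT} from one observation: the forced
attitude error dynamics are linear in an unnormalized quaternion. The
equilibria correspond to the eigendirections of a diagonal matrix. For each
initial translational error, the exceptional attitudes correspond to a
hyperplane. The argument uses the cascade structure, and it does not cover
bias estimators that feed the attitude error back into the other states.

\appendix

\subsection{Proof of Lemma~\ref{lem:lift}}\label{app:lift}
By \eqref{eq:product}, the map $z\mapsto z+e_ize_i$ sends $1$ and $e_i$ to $0$,
and sends $e_j$ to $2e_j$ for $j\neq i$. Thus
$Dz=\frac{k_R}{4}\sum_i\rho_i(z+e_ize_i)$, and \eqref{eq:lin} reads
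\[
\dot z=-\frac{k_R}{4}\sum_i\rho_i\,(z+b_ize_i).
\]
A nonzero solution of this linear equation exists for all $t\ge0$ and never
vanishes. Since $z^{-1}b_iz=\Rot(z)\T b_i$, \eqref{eq:product} gives
\[
2(z^{-1}\dot z)_v=-\frac{k_R}{2}\sum_i\rho_i\,(\Rot(z)\T b_i)\times e_i .
\]
By \eqref{eq:kin}, $\Rot(z)$ solves \eqref{eq:clR}. Every solution arises in
this way, because $\Rot$ is onto and solutions of \eqref{eq:clR} are determined
by their initial values.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
We start with the usual estimate for a Riccati observer. Take $v_m>0$ with
$V(t)\ge v_mI_{15}$, and let $L:=\tilde x\T P^{-1}\tilde x$. From
\eqref{eq:cre}, \eqref{eq:Pbound} and \eqref{eq:clx},
\[
\dot L=-\tilde x\T(C\T QC+P^{-1}VP^{-1})\tilde x\le-\frac{v_m}{p_M}L .
\]
Set $\lambda:=\frac12\min\{v_m/p_M,d_1,d_2,d_3\}$ and
$c:=\frac{k_R\tr M}{4\lambda}\sqrt{p_M/p_m}$. These constants do not depend on
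the initial time, which we therefore write as $0$. With
$\varepsilon:=c\|\tilde x(0)\|$, we obtain from \eqref{eq:Pbound} and
\eqref{eq:Delta}
\begin{align}
\|\tilde x(t)\|&\le\sqrt{p_M/p_m}\,\|\tilde x(0)\|e^{-\lambda t},
 \label{eq:xdecay}\\
\|\Delta(t)\|&\le\varepsilon\lambda e^{-\lambda t}.\label{eq:Ddecay}
\end{align}

Write $\tilde R=\Rot(z)$ as in Lemma~\ref{lem:lift}, with $\|z(0)\|=1$. Since
$D\ge0$, the derivative of $\log\|z\|$ lies between $-\|D\|-\|\Delta\|$ and
$\|\Delta\|$. Hence
\begin{equation}\label{eq:zbound}
e^{-\varepsilon-\|D\|t}\le\|z(t)\|\le e^{\varepsilon}.
\end{equation}
With $f:=\Delta z$, system \eqref{eq:lin} consists of the scalar equations
\begin{equation}\label{eq:scalar}
\dot z_j=-d_jz_j+f_j,\qquad j=0,1,2,3 .
\end{equation}

\emph{Item i).} By \eqref{eq:zbound}, the number
$\gamma:=\sup\{b\in\mathbb{R}:z=O(e^{-bt})\}$ is finite. Choose
$\beta\in(\gamma,\gamma+\lambda)$ different from all the $d_j$. Then $z$ is not
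$O(e^{-\beta t})$. However, $f=O(e^{-\beta t})$, by \eqref{eq:Ddecay} and
$\beta-\lambda<\gamma$. Each equation \eqref{eq:scalar} thus has a particular
solution that is $O(e^{-\beta t})$, namely
\[
\int_0^te^{-d_j(t-s)}f_j(s)\,ds\quad\text{or}\quad
-\!\int_t^\infty\! e^{-d_j(t-s)}f_j(s)\,ds,
\]
according as $d_j>\beta$ or $d_j<\beta$. Consequently
\[
z_j(t)=\zeta_je^{-d_jt}+O(e^{-\beta t})
\]
for some constants $\zeta_j$. As $z$ is not $O(e^{-\beta t})$, the number
$d:=\min\{d_j:\zeta_j\neq0\}$ exists and is less than $\beta$. Therefore
\begin{equation}\label{eq:limit}
e^{dt}z(t)\to w\ \text{ exponentially},\quad w\neq0,\quad Dw=dw .
\end{equation}
It follows that $\tilde R=\Rot(e^{dt}z)$ tends exponentially to $\Rot(w)$. If
$d=0$, then $w$ is real and $\Rot(w)=I_3$. If $d>0$, then $w\in\mathbb{R}^3$ is
an eigenvector of $M$ and $\Rot(w)=\Rot_\alpha(\pi,w/\|w\|)$. All such points
$(\Rot(w),0)$ are equilibria, since $e^{-dt}w$ solves \eqref{eq:lin} when
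$\tilde x=0$. Together with \eqref{eq:xdecay}, this gives i).

\emph{Item ii).} Let $r:=|\tilde R(0)|_I=\|z_v(0)\|$ and
$\eta:=\varepsilon e^\varepsilon$. By \eqref{eq:Ddecay} and \eqref{eq:zbound},
$\|f(t)\|\le\eta\lambda e^{-\lambda t}$. Integrating \eqref{eq:scalar}, with
$d_0=0$ and $d_1,d_2,d_3\ge2\lambda$, yields
\begin{align*}
|z_0(t)|&\ge\sqrt{1-r^2}-\eta,\\
\|z_v(t)\|&\le re^{-2\lambda t}
 +\eta\lambda\int_0^te^{-2\lambda(t-s)}e^{-\lambda s}\,ds\\
&\le(r+\eta)e^{-\lambda t}.
\end{align*}
If $r\le\frac12$ and $\varepsilon\le\frac14$, then
$\eta\le\frac43\varepsilon\le\frac13$, so $\|z\|\ge|z_0|\ge\frac12$. By
\eqref{eq:dist},
\begin{equation}\label{eq:les}
|\tilde R(t)|_I\le\big(2|\tilde R(0)|_I+3c\|\tilde x(0)\|\big)e^{-\lambda t}.
\end{equation}
Estimates \eqref{eq:xdecay} and \eqref{eq:les} give ii).

\emph{Items iii) and iv).} Take $\tilde x=0$ and $z(0)=s+u$, with
$u\in\mathcal{E}(M)$ and $s\neq0$ real. Then $z(t)=e^{-Dt}z(0)\to s$, so
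$\tilde R(t)\to I_3$. Since $\tilde R(0)\to\Rot_\alpha(\pi,u)$ as $s\to0$, every
point of $\Psi_M$ is unstable.

Now fix any $\tilde x(0)$, which fixes $\Delta$, and let $z(0)$ range over
$\mathbb{R}^4$. By \eqref{eq:limit} and scaling, every nonzero solution of
\eqref{eq:lin} tends to a real number. This number is nonzero exactly when
$d=0$, that is, when $\Rot(z)\to I_3$. The limit is linear in $z(0)$, so it
equals $h\T z(0)$ for some $h\in\mathbb{R}^4$. Thus
\begin{equation}\label{eq:criterion}
\tilde R(t)\to I_3\iff h\T z(0)\neq0 .
\end{equation}
To see that $h\neq0$, choose $T$ with $c\|\tilde x(T)\|\le\frac14$ and take the
solution of \eqref{eq:lin} with $z(T)=1$. It is defined for all $t\ge0$, and
\eqref{eq:les}, applied from the initial time $T$, shows that $\Rot(z)\to I_3$.

Put $R_*:=\Rot(h)$. The scalar part of $h^{-1}z(0)$ is $h\T z(0)/\|h\|^2$. By
\eqref{eq:criterion}, convergence to $(I_3,0)$ therefore fails exactly when
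$R_*\T\tilde R(0)=\Rot(h^{-1}z(0))$ has angle $\pi$. This is iv).

Finally, by i), the exceptional set in $SO(3)\times\mathbb{R}^{15}$ is the set
where $|\tilde R(k)|_I\to1$ as the integer $k$ tends to infinity. It is
measurable, because each $\tilde R(k)$ is continuous in the initial condition.
Each of its slices \eqref{eq:bad} is a smooth image of $\mathbb{S}^2$ in the
three-dimensional manifold $SO(3)$, and so has measure zero. By Fubini's
theorem, the exceptional set has measure zero. With ii), this proves
AGAS.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{WBT} M.~Wang, S.~Berkane, and A.~Tayebi, ``Nonlinear observers design
for vision-aided inertial navigation systems,'' arXiv:2102.05111, 2021.

\bibitem{MHP} R.~Mahony, T.~Hamel, and J.-M. Pflimlin, ``Nonlinear
complementary filters on the special orthogonal group,'' \emph{IEEE Trans.
Autom. Control}, vol.~53, no.~5, pp.~1203--1218, 2008.

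\bibitem{Angeli} D.~Angeli, ``An almost global notion of input-to-state
stability,'' \emph{IEEE Trans. Autom. Control}, vol.~49, no.~6, pp.~866--874,
2004.

\bibitem{WT} M.~Wang and A.~Tayebi, ``Nonlinear attitude estimation using
intermittent linear velocity and vector measurements,'' arXiv:2109.10872, 2021.

\bibitem{BTFB} M.~Boughellaba, A.~Tayebi, J.~R. Forbes, and S.~Berkane,
``Nonlinear observer design for visual-inertial odometry,'' arXiv:2601.07156,
2026.

\bibitem{AP} D.~Angeli and L.~Praly, ``Stability robustness in the presence of
exponentially unstable isolated equilibria,'' \emph{IEEE Trans. Autom.
Control}, vol.~56, no.~7, pp.~1582--1592, 2011.

\bibitem{WKK} J.~Welde, M.~D. Kvalheim, and V.~Kumar, ``A compositional
approach to certifying the almost global asymptotic stability of cascade
systems,'' arXiv:2303.15535, 2023.

\bibitem{BT} S.~Berkane and A.~Tayebi, ``On the design of attitude observers on
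the special orthogonal group $SO(3)$,'' arXiv:1606.06208, 2016.

\bibitem{MH} J.~Markdahl and X.~Hu, ``Exact solutions to a class of feedback
systems on $SO(n)$,'' \emph{Automatica}, vol.~63, pp.~138--147, 2016.

\bibitem{MM} F.~L. Markley and D.~Mortari, ``Quaternion attitude estimation
using vector observations,'' \emph{J. Astronaut. Sci.}, vol.~48, pp.~359--380,
2000.

\bibitem{HM} U.~Helmke and J.~B. Moore, \emph{Optimization and Dynamical
Systems}. London: Springer, 1994.

\bibitem{CL} E.~A. Coddington and N.~Levinson, \emph{Theory of Ordinary
Differential Equations}. New York: McGraw-Hill, 1955.

\bibitem{BBH} T.~Bouazza, S.~Berkane, and T.~Hamel, ``A geometric observer for
visual-inertial odometry using optical-flow constraints,'' arXiv:2611.20098,
2026.

\bibitem{Bucy67} R.~S. Bucy, ``Global theory of the Riccati equation,''
\emph{J. Comput. Syst. Sci.}, vol.~1, no.~4, pp.~349--361, 1967.

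\bibitem{Bucy72} R.~S. Bucy, ``The Riccati equation and its bounds,''
\emph{J. Comput. Syst. Sci.}, vol.~6, no.~4, pp.~343--353, 1972.

\end{thebibliography}
\end{document}
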